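# Toric Tate resolutions: classification, uniqueness and computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Erman attach to each coherent sheaf on a projective toric stack a Tate resolution, which is a free differential module over an exterior algebra. We strengthen their existence theorem in three ways. For every complete toric stack, we identify the essential image of the Tate resolution functor and show that the functor is an equivalence onto it. We prove their conjecture that the properties in their theorem determine the Tate resolution up to isomorphism. For every projective toric stack, we compute sheaf cohomology from one minimal free resolution over the exterior algebra. In the simplicial case this also computes any finite part of the Tate resolution, with its differential.

## 1. Introduction

### 1.1. Notation

Let $k$ be a field. Let $\Sigma$ be a complete fan of dimension $d\ge1$, with primitive ray generators $\rho_1,\dots,\rho_n$ and toric variety $X$. The group $A=\operatorname{Cl}(X)$ has rank $r=n-d$. It grades the Cox ring $S=k[x_1,\dots,x_n]$. Put
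$$\alpha_i=\deg x_i,\qquad \alpha_J=\sum_{i\in J}\alpha_i,\qquad w=\alpha_1+\dots+\alpha_n .$$
Let $B$ be the irrelevant ideal and $\mathcal X=[(\operatorname{Spec}S\setminus V(B))/\operatorname{Spec}k[A]]$ the toric stack. If $X$ is smooth, then $\mathcal X=X$.

For a cone $\sigma$, write $i\in\sigma$ when $\rho_i\in\sigma$. A set $I\subseteq\{1,\dots,n\}$ is *irrelevant* if it lies in no cone. Equivalently, $\mathfrak p_I=(x_i:i\in I)$ contains $B$. Otherwise $I$ is *relevant*, and $\sigma(I)$ denotes the smallest cone containing it.

Let $E=\Lambda(e_1,\dots,e_n)$, graded by $A\oplus\mathbb Z$ with $\deg e_i=(-\alpha_i;-1)$. Put $\mathfrak n=(e_1,\dots,e_n)$ and $E_I=E/(e_i:i\notin I)$. A *differential module* is a graded left $E$-module $T$ with a square-zero map $\partial$ of degree $(0;-1)$ that anticommutes with the $e_i$. It is *free* if it is free over $E$, and *minimal* if $\partial T\subseteq\mathfrak nT$. Its socle $\operatorname{soc}T$ is the annihilator of $\mathfrak n$.

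Let $\omega=\Lambda(\xi_1,\dots,\xi_n)$, where $\deg\xi_i=(\alpha_i;1)$ and $e_i$ acts as $\partial/\partial\xi_i$. This is a free $E$-module of rank one. The BGG functor sends a complex $C$ of graded $S$-modules to
$$\mathbf R(C)=C\otimes_k\omega=\bigoplus_{a,J}C_a\otimes\xi_J,\qquad \partial=\partial_C+\sum_i x_ie_i .$$

### 1.2. Previous results

The main theorem of Brown and Erman [BE1, Theorems 1.1 and 3.3] extends [EFS] and [EES]. It says that for projective $X$ and a coherent sheaf $\mathcal F$ on $\mathcal X$, there is a differential module $T=\mathbf T(\mathcal F)$ with the following properties.

* **(T1)** $T$ is minimal, free and exact.
* **(T2)** $(\operatorname{soc}T)_{(a;-j)}\cong H^j(\mathcal X,\mathcal F(a))$ for all $a$ and $j$.
* **(T3)** If $\widetilde M=\mathcal F$ and $H^0_B(M)=0$, then $M\to\bigoplus_aH^0(\mathcal F(a))$ induces an embedding $\mathbf R(M)\hookrightarrow T$.
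* **(T4)** $T\otimes_EE_I$ is exact for every irrelevant $I$.

They pose three problems about this theorem. The best previous answers that I know are as follows.

* *Describe $D^b(\mathcal X)$ by differential modules* [BE1, Question 7.4]. This is known for $\mathbb P^d$ [BGG, EFS] and for generalized weighted projective stacks [BE1, §6]. Products of projective spaces are studied in [EES]. Brown has announced work in progress toward a toric generalization [Br]; I know of no written account.
* *Show that (T1)–(T4) determine $T$* [BE1, Conjecture 7.1]. This is known for generalized weighted projective stacks and for products of projective spaces [BE1, Theorems 3.7 and 3.10].
* *Compute sheaf cohomology over $E$* [BE1, Question 7.3]. This is known for $\mathbb P^d$ [EFS], products of projective spaces [EES] and weighted projective stacks [BE3]. For general toric varieties there is a different method, using Ext over $S$ [EMS].

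We solve all three problems in the generality in which they were posed. For the first two we also remove projectivity.

### 1.3. New results

Call a free differential module $T$:

* *$\Sigma$-exact* if it satisfies (T4);
* *locally finite* if $T_a=\bigoplus_jT_{(a;j)}$ is finite-dimensional for each $a\in A$;
* *tame* if, for each relevant $I$, the $A$-degrees of $H(T\otimes_EE_I)$ lie in finitely many translates of the monoid
$$A_I=\sum_{i\notin I}\mathbb N\alpha_i+\sum_{i\notin\sigma(I)}\mathbb Z\alpha_i .$$

If $\sigma(I)$ is simplicial, then $A_I$ is a subgroup of finite index. So tameness is automatic for simplicial fans.

**Theorem A (classification).** *Let $\Sigma$ be any complete fan.*

1. *The Tate resolution extends to a triangulated equivalence $\mathbf T$ from $D(\operatorname{Qcoh}\mathcal X)$ to the homotopy category of $\Sigma$-exact modules. It gives a bijection between isomorphism classes of objects and isomorphism classes of minimal $\Sigma$-exact modules.*
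2. *It restricts to an equivalence from $D^b(\operatorname{coh}\mathcal X)$ to the homotopy category of locally finite, tame, $\Sigma$-exact modules.*
3. *The word "tame" can be omitted from (2) if and only if $\Sigma$ is simplicial.*

The other two theorems use a truncation of $\mathbf R$. For $a\in A$ and $J\subseteq\{1,\dots,n\}$, define the zonotope
$$\Pi(a,J)=a-\sum_{i\notin J}[0,1]\,\alpha_i\ \subset A_{\mathbb R}.$$
For $\Omega\subseteq A_{\mathbb R}$, put
$$\mathbf R_\Omega(C)=\bigoplus_{\Pi(a,J)\cap\Omega\ne\emptyset}C_a\otimes\xi_J,\qquad W(\Omega)=\{a\in A:\Pi(a,\emptyset)\cap\Omega\neq\emptyset\}.$$
Then $\mathbf R_\Omega(C)$ is a differential submodule of $\mathbf R(C)$ (see §4), usually not free. If $\Omega$ is bounded, $W(\Omega)$ is finite. For $\Omega=\{\delta\}$ we write $\mathbf R_\delta$ and $W(\delta)$.

Order $A$ by setting $a\le b$ if $b-a\in\sum_i\mathbb N\alpha_i$. For an order-convex set $\Lambda\subseteq A$ and a minimal free $T$, let $T|_\Lambda$ be the subquotient formed by the free summands with socle degree in $\Lambda$ (see §4.3). Every finite subset of $A$ lies in a finite order-convex set.

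**Theorem B (uniqueness).** *Let $\Sigma$ be complete and let $T$ be minimal and $\Sigma$-exact.*

1. *Let $\mathcal F$ be coherent. Suppose there is an injective morphism $\mathbf R(M)\to T$ for one graded module $M$ with $\widetilde M\cong\mathcal F$, and that*
$$\dim(\operatorname{soc}T)_{(a;-j)}\le\dim H^j(\mathcal X,\mathcal F(a))\qquad\text{for all }a\in A,\ j\in\mathbb Z.$$
*Then $T\cong\mathbf T(\mathcal F)$. In particular, [BE1, Conjecture 7.1] holds.*
2. *Suppose $\Sigma$ is simplicial and $\Lambda$ is an order-convex set containing $W(\delta)$ for some $\delta$. If $T'$ is minimal and $\Sigma$-exact and $T|_\Lambda\cong T'|_\Lambda$, then $T\cong T'$.*

**Theorem C (computation).** *Let $X$ be projective, let $M$ be a finitely generated graded $S$-module, and put $\mathcal F=\widetilde M$.*

1. *Suppose $\Sigma$ is simplicial. Choose $\delta\in A_{\mathbb R}$ with $H^*_B(M)_a=0$ for all $a\in W(\delta)$. This holds if $\delta+w-c$ is ample for every summand $S(-c)$ in a finite free resolution of $M$. Let $F$ be the minimal free resolution of the finite-dimensional differential module $\mathbf R_\delta(M)$. Then*
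$$H^j(\mathcal X,\mathcal F(b))\cong(\operatorname{soc}F)_{(b;-j-r)}\qquad\text{whenever }\delta-b\text{ is ample}.$$
*Moreover, $\mathbf T(\mathcal F)|_\Lambda\cong F[r]|_\Lambda$ for every order-convex set $\Lambda$ of such degrees $b$.*
2. *Let $\Sigma$ be arbitrary and $b\in A$. The minimal free resolution $F$ of the explicit finite-dimensional differential module (5.1) satisfies $H^j(\mathcal X,\mathcal F(b))\cong(\operatorname{soc}F)_{(b;-j)}$ for all $j$.*

In (1), any finite set of degrees is reached by taking $\delta$ sufficiently ample. On a product of projective spaces, $\delta=c-(\frac12,\dots,\frac12)$ gives the range $b\le c-(1,\dots,1)$ of the corner complexes of [EES].

### 1.4. Sources of the methods

Section 2 proves a known form of Koszul duality [Fl, Po], and Theorem A(1) follows from it fairly formally. The main new tool is a filtration of $\mathbf R(C)$ by the distance from a point to $\Pi(a,J)$ (Proposition 4.2).

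The idea of using Koszul complexes to move weights into a zonotope appears in [BH] and [ŠV]. The cubical cells in §5.3 are related to the cellular resolutions of [BPS, HHL, An, CH, Ya].

## 2. Koszul duality

Complexes are graded homologically, $H^j=H_{-j}$, and $[1]$ raises homological degree by one. The $\mathbb Z$-grading of a differential module is treated as homological, and tensor products follow the Koszul sign rule.

Let $D(S)$ be the unbounded derived category of graded $S$-modules. Let $\mathsf K(E)$ be the homotopy category of free differential modules. Quasi-isomorphisms are not inverted in $\mathsf K(E)$.

Since $\mathfrak n$ is nilpotent, Nakayama's lemma holds for all $E$-modules. For free $T$, multiplication by $e_1\cdots e_n$ identifies the complexes $T/\mathfrak nT$ and $\operatorname{soc}T$, up to degree and sign. So $T$ is minimal exactly when $\partial$ vanishes on its socle.

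**Lemma 2.1.**

1. *Every free differential module is the direct sum of a minimal one and a contractible one.*
2. *A morphism of free differential modules is a homotopy equivalence if and only if it is a quasi-isomorphism on socles. If both modules are minimal, such a morphism is an isomorphism.*

*Proof.* (1) Choose homogeneous elements $t_\nu\in T$ lifting a basis of a complement of the cycles in $T/\mathfrak nT$. The $t_\nu$ and $\partial t_\nu$ form part of an $E$-basis of $T$. They span a differential submodule $T'$ with a contraction $h$, and $T/T'$ is minimal and free. If $p:T\to T'$ is an $E$-linear retraction, then $\partial hp+hp\partial$ is a retraction of differential modules.

(2) By (1), the cone is contractible if and only if its socle is exact. Between minimal modules, a quasi-isomorphism on socles is bijective modulo $\mathfrak n$, hence bijective. ∎

For a differential module $D$, define a complex of free $S$-modules
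$$\mathbf L(D)=S\otimes_kD,\qquad\partial=\partial_D-\sum_iy_ie_i ,$$
where $y_i$ denotes multiplication by $x_i$ on the factor $S$.

The $S$-linear maps $\mathbf L(D)\to C$ and the $E$-linear maps $D\to\mathbf R(C)$ both correspond to $k$-linear maps $\phi:D\to C$. In both cases, commuting with the differentials means $\partial_C\phi+\sum x_i\phi e_i=\phi\partial_D$. Thus $\mathbf L$ is left adjoint to $\mathbf R$. Both functors preserve homotopies, shifts and cones.

**Proposition 2.2.**

1. *For free $T$, the inclusion $\operatorname{soc}T\to\mathbf L(T)$, $t\mapsto1\otimes t$, is a quasi-isomorphism of complexes of graded vector spaces.*
2. *$\mathbf R$ and $\mathbf L$ induce inverse equivalences $D(S)\simeq\mathsf K(E)$.*

*Proof.* (1) Let $T^{(p)}$ be the annihilator of $\mathfrak n^{p+1}$, and let $S^{(q)}$ be the space of forms of ordinary degree $q$. The subcomplexes $\Phi_m=\sum_{p+q\le m}S^{(q)}\otimes T^{(p)}$ exhaust $\mathbf L(T)$, and $\Phi_0=\operatorname{soc}T$.

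The quotient $\Phi_m/\Phi_{m-1}$ is the totalization of the finite sequence of complexes $S^{(m-p)}\otimes T^{(p)}/T^{(p-1)}$, joined by $-\sum y_ie_i$. As an $E$-module, $T$ is a sum of twists of $\omega$. So this sequence is a sum of degree $m$ strands of the Koszul complex, and it is exact for $m>0$.

(2) We have $\operatorname{soc}\mathbf R(C)=C$. By Lemma 2.1, $\mathbf R$ sends quasi-isomorphisms to homotopy equivalences. By the same lemma and (1), the unit $T\to\mathbf{RL}(T)$ is a homotopy equivalence.

The counit $\mathbf{LR}(C)\to C$ is obtained by applying $-\otimes_SC$ to the Koszul resolution of the bimodule $S$ on the elements $x_i-y_i$. That resolution is a homotopy equivalence of complexes of right $S$-modules. Hence the counit is a quasi-isomorphism. ∎

## 3. $\Sigma$-exact modules and uniqueness

### 3.1. Local complexes

Put $S_\sigma=S[x_i^{-1}:i\notin\sigma]$. For a complex $\mathcal G$ of quasi-coherent sheaves on $\mathcal X$, let $\check C(\mathcal G)$ be the total Čech complex for the cover of $\operatorname{Spec}S\setminus V(B)$ by the $\operatorname{Spec}S_\sigma$ with $\sigma$ maximal. It is a complex of graded $S$-modules, with cohomology
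$$H^j_*(\mathcal G)=\bigoplus_{a\in A}H^j(\mathcal X,\mathcal G(a)).$$
For a coherent sheaf, each summand is finite-dimensional and vanishes for $j>d$. Indeed, pushforward to the complete variety $X$ is exact and preserves coherence.

The functor $\check C$ preserves quasi-isomorphisms, and the sheafification of $\check C(\mathcal G)$ is the Čech resolution of $\mathcal G$. In particular,
$$H^j_*(\mathcal G)^\sim\cong\mathcal H^j(\mathcal G).\tag{3.1}$$

Let $\mathcal K_B$ be the extended Čech complex of $S$. It is a bounded complex of flat modules with cohomology $H^*_B(S)$. The cone of $C\to\check C(\widetilde C)$ is $\mathcal K_B\otimes_SC[1]$. Call $C$ *local* if this cone is exact.

Every complex of $S_\sigma$-modules is local, so every $\check C(\mathcal G)$ is local. Consequently, $\check C$ and sheafification are inverse equivalences between $D(\operatorname{Qcoh}\mathcal X)$ and the full subcategory of local complexes in $D(S)$.

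Write $\operatorname{Kos}_I(C)$ for the Koszul complex of $C$ on the $x_i$ with $i\in I$. The module $\omega\otimes_EE_I$ has basis the $\xi_J$ such that $J$ contains the complement of $I$. Therefore
$$\mathbf R(C)\otimes_EE_I\cong\operatorname{Kos}_I(C)\quad\text{up to a twist and a shift.}\tag{3.2}$$

**Lemma 3.1.** *A complex $C$ is local if and only if $\operatorname{Kos}_I(C)$ is exact for every irrelevant $I$.*

*Proof.* Suppose $C$ is local and $I$ is irrelevant. Then $\operatorname{Kos}_I(C)$ is local. Its homology is killed by $\mathfrak p_I\supseteq B$, so its sheafification is exact. Hence it is exact.

Conversely, consider the class of graded modules $N$ with $N\otimes^L_SC=0$. It is closed under extensions and filtered unions, and it contains $S/\mathfrak p_I$ for each irrelevant $I$. It then contains every graded $S/\mathfrak p_I$-module, because
$$N\otimes_S^LC=N\otimes^L_{S/\mathfrak p_I}(S/\mathfrak p_I\otimes^L_SC).$$
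Since $B$ is the intersection of these primes, it contains their product. So every $B$-torsion module is a filtered union of finite extensions of such modules. In particular, the class contains each $H^j_B(S)$, and $\mathcal K_B\otimes_SC$ is exact. ∎

Define $\mathbf T(\mathcal G)$ to be the minimal summand of $\mathbf R(\check C(\mathcal G))$. By Lemma 2.1 it is well defined up to isomorphism. For a coherent sheaf $\mathcal F$, the module $\mathbf R(\check C(\mathcal F))$ is the totalized bicomplex of [BE1, §3.2]. So this agrees with the Tate resolution of Brown and Erman.

**Proof of Theorem A(1).** The property of being $\Sigma$-exact is invariant under homotopy equivalence. By (3.2) and Lemma 3.1, the equivalence of Proposition 2.2 matches local complexes with $\Sigma$-exact modules. Thus $\mathbf T$ is an equivalence, with inverse $T\mapsto\mathbf L(T)^\sim$. The statement on isomorphism classes follows from Lemma 2.1. ∎

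This also gives (T1), (T2) and (T4) for every complete fan. For (T3), the composite $\mathbf R(M)\to\mathbf R(\check C(\mathcal F))\to\mathbf T(\mathcal F)$ is injective on socles, hence injective.

### 3.2. Proof of Theorem B(1)

Put $C=\mathbf L(T)$ and $\mathcal G=\widetilde C$. Then $C$ is local and $T\cong\mathbf T(\mathcal G)$. By Proposition 2.2(1),
$$H^j(\mathcal X,\mathcal G(a))=H^j(C)_a=(\operatorname{soc}T)_{(a;-j)}.$$
The dimension hypothesis gives $H^j(C)=0$ for $j<0$.

Apply $\mathbf L$ to the given embedding. We obtain a morphism $M\cong\mathbf{LR}(M)\to C$ in $D(S)$. On $H^0$ it is the map of socles, so it is injective. Sheafifying gives $f:\mathcal F\to\mathcal G$ with $\mathcal H^0(f)$ injective. Hence the cone $\mathcal C$ of $f$ has $\mathcal H^j(\mathcal C)=0$ for $j<0$.

Suppose inductively that $i\ge0$ and $\mathcal H^j(\mathcal C)=0$ for all $j<i$. Then $H^{i-1}_*(\mathcal C)=0$, so there is an exact sequence
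$$0\to H^i_*(\mathcal F)\to H^i_*(\mathcal G)\to H^i_*(\mathcal C)\to H^{i+1}_*(\mathcal F).$$
By the dimension hypothesis, the first injection is bijective in each degree. So $H^i_*(\mathcal C)$ embeds in $H^{i+1}_*(\mathcal F)$. By (3.1), $\mathcal H^i(\mathcal C)$ embeds in $\mathcal H^{i+1}(\mathcal F)=0$.

Thus $f$ is an isomorphism, and $T\cong\mathbf T(\mathcal F)$ by Theorem A(1). ∎

**Remark 3.2.** Property (T4) cannot be dropped. On $\mathbb P^1\times\mathbb P^1$, let $C_1$ and $C_2$ be the Čech complexes of the structure sheaves of the factors. Give $H(C_2)$ the zero differential. The minimal summand of $\mathbf R(C_1\otimes_kH(C_2))$ satisfies (T1)–(T3) for $\mathcal F=\mathcal O$. It is decomposable, whereas $\mathbf T(\mathcal O)$ is indecomposable by Theorem A(1).

## 4. Finite windows

We use Gale duality: the linear relations among the $\rho_i$ are exactly the relations
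$$\sum_i\lambda(\alpha_i)\rho_i=0,\qquad\lambda\in A_{\mathbb R}^*.\tag{4.1}$$
Since $\Sigma$ is complete, there is a homomorphism $\theta:A\to\mathbb Z$ with all $\theta(\alpha_i)>0$. Fix one.

### 4.1. The distance filtration

For $i\in J$ we have
$$\Pi(a,J)\subseteq\Pi(a,J\setminus i),\qquad\Pi(a,J)\subseteq\Pi(a+\alpha_i,J\setminus i).\tag{4.2}$$
So $\mathbf R_\Omega(C)$ is stable under $e_i$ and $x_ie_i$, and it is a differential submodule of $\mathbf R(C)$.

**Lemma 4.1.** *Let $\Omega$ be bounded.*

1. *If $H(C)_a$ is finite-dimensional for all $a\in W(\Omega)$, then the total homology of $\mathbf{LR}_\Omega(C)$ is finitely generated over $S$.*
2. *If a chain map $C\to C'$ is a quasi-isomorphism in all degrees $a\in W(\Omega)$, then $\mathbf{LR}_\Omega(C)\to\mathbf{LR}_\Omega(C')$ is a quasi-isomorphism.*

*Proof.* Filter by $|J|$. The quotients are finite sums of shifts of the complexes $S(-a-\alpha_J)\otimes_kC_a$, with $a\in W(\Omega)$. ∎

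Fix $\delta\in A_{\mathbb R}$ and an inner product on $A_{\mathbb R}$. Write $\mathbf R_{\le t}$ and $\mathbf R_{<t}$ for $\mathbf R_\Omega$ when $\Omega$ is the closed or open ball of radius $t$ about $\delta$. Thus $\mathbf R_{\le0}=\mathbf R_\delta$. Only finitely many pairs $(a,J)$ have $\Pi(a,J)$ meeting a given ball. So this exhaustive filtration has finitely many jumps in any bounded interval.

**Proposition 4.2.** *For any complex $C$ and any $t>0$, the complex $\mathbf L(\mathbf R_{\le t}C/\mathbf R_{<t}C)$ has a finite filtration whose quotients are twists and shifts of complexes*
$$\operatorname{Kos}_{I_-}(S)\otimes_k\operatorname{Kos}_{I_+}(C)_c .\tag{4.3}$$
*For each quotient there is a linear form $\lambda$ of norm $t$ such that*
$$I_\pm=\{i:\pm\lambda(\alpha_i)>0\}\qquad\text{and}\qquad\lambda(c-\delta)\ge t^2 .$$

*Proof.* The complex is the sum of the terms $S\otimes C_a\otimes\xi_J$ for which $\Pi(a,J)$ has distance exactly $t$ from $\delta$. Its differential is $\partial_C+\sum x_ie_i-\sum y_ie_i$. The term $x_ie_i$ changes the index $(a,J)$ to $(a+\alpha_i,J\setminus i)$, and $y_ie_i$ changes it to $(a,J\setminus i)$.

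Each $\Pi(a,J)$ has a unique point $\gamma$ nearest to $\delta$. A larger convex set at the same distance has the same nearest point. By (4.2), the complex therefore splits as a direct sum according to $\gamma$.

Fix $\gamma$ and put $\lambda=\langle\gamma-\delta,\cdot\rangle$. Define $I_\pm$ as above, and let $I_0=\{i:\lambda(\alpha_i)=0\}$. For a pair $(a,J)$, set
$$J_\pm=J\cap I_\pm,\qquad J_0=J\cap I_0,\qquad c=a+\alpha_{J_+}.$$
The point $\gamma$ is the nearest point of $\Pi(a,J)$ exactly when it lies on the face where $\lambda$ is minimal. On that face, the coefficient from $[0,1]$ equals $1$ for $i\in I_+\setminus J$ and $0$ for $i\in I_-\setminus J$. So the condition is
$$\gamma\in c-\alpha_{I_+}-\sum_{i\in I_0\setminus J_0}[0,1]\,\alpha_i .\tag{4.4}$$
It depends only on $(c,J_0)$, and it forces $\lambda(c)=\lambda(\gamma)+\lambda(\alpha_{I_+})$. In particular, $\lambda(c-\delta)\ge\lambda(\gamma-\delta)=t^2$.

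The terms $y_ie_i$ with $i\in I_+$ and $x_ie_i$ with $i\in I_-$ change $\lambda(c)$, so they vanish on this summand. The terms with $i\in I_0$ lower $|J_0|$. After filtering by $|J_0|$, the remaining differential is
$$\partial_C+\sum_{i\in I_+}x_ie_i-\sum_{i\in I_-}y_ie_i,$$
which preserves $(c,J_0)$. For each $(c,J_0)$ satisfying (4.4), all subsets $J_\pm\subseteq I_\pm$ occur. The corresponding summand is (4.3), up to a twist and a shift. ∎

**Theorem 4.3.** *Let $C$ be local and let $\delta\in A_{\mathbb R}$.*

1. *If $\Sigma$ is simplicial, then $\mathbf{LR}_\delta(C)\to C$ is a quasi-isomorphism after sheafification.*
2. *If $\Sigma$ is arbitrary and $\mathbf R(C)$ is tame, the same holds for $\mathbf{LR}_{\le t}(C)\to C$ when $t\gg0$.*

*Proof.* The counit $\mathbf{LR}(C)\to C$ is a quasi-isomorphism. So it suffices to show that the complexes (4.3) have exact sheafification, for all $t>0$ in case (1) and for all large $t$ in case (2).

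If $I_+$ is irrelevant, the second factor is exact by Lemma 3.1. If $I_-$ is irrelevant, the first factor has exact sheafification. Suppose both sets are relevant. By (4.1),
$$\sum_{i\in I_+}\lambda(\alpha_i)\rho_i=\sum_{i\in I_-}|\lambda(\alpha_i)|\rho_i .$$
This vector lies in the relative interiors of both $\sigma(I_+)$ and $\sigma(I_-)$. Hence these are the same cone $\sigma$. Since $\lambda\neq0$, the displayed relation among the rays of $\sigma$ is nontrivial. So $\sigma$ is not simplicial, which proves (1).

For (2), note that $\lambda(\alpha_i)\le0$ for $i\notin I_+$ and $\lambda(\alpha_i)=0$ for $i\notin\sigma$. Thus $\lambda\le0$ on $A_{I_+}$. By tameness and (3.2), there is a finite set $\Theta\subset A$ such that the degrees of $H(\operatorname{Kos}_I(C))$ lie in $\Theta+A_I$ for all relevant $I$. If the second factor of (4.3) is not exact, then $c\in c_0+A_{I_+}$ for some $c_0\in\Theta$. Therefore
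$$t^2\le\lambda(c-\delta)\le\lambda(c_0-\delta)\le t\,\|c_0-\delta\| .$$
This is impossible for large $t$. ∎

### 4.2. Proof of Theorem A(2) and A(3)

As usual, identify $D^b(\operatorname{coh}\mathcal X)$ with the full subcategory of $D(\operatorname{Qcoh}\mathcal X)$ of complexes with bounded coherent cohomology.

Let $\mathcal G$ be a bounded complex of coherent sheaves. Each $A$-graded piece of $\operatorname{soc}\mathbf T(\mathcal G)$ is finite-dimensional, so $\mathbf T(\mathcal G)$ is locally finite.

To check tameness, let $I$ be relevant. The complex $\operatorname{Kos}_I(\check C(\mathcal G))$ has a finite filtration by shifts of the complexes $\operatorname{Kos}_I(\Gamma(\operatorname{Spec}S_\tau,\mathcal G))$, for cones $\tau$. The homology of each is finitely generated over $S_\tau/\mathfrak p_IS_\tau$. This ring is zero unless $\sigma(I)\subseteq\tau$, and in that case its degrees lie in $A_I$. So $\mathbf T(\mathcal G)$ is tame.

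Conversely, let $T$ be locally finite, tame and $\Sigma$-exact, and put $C=\mathbf L(T)$. Then $C$ is local and $\mathbf R(C)\simeq T$ is tame. Each $H(C)_a=H(\operatorname{soc}T)_a$ is finite-dimensional. By Theorem 4.3(2) and Lemma 4.1(1), $\widetilde C$ has bounded coherent cohomology. This proves A(2).

For A(3), we have already seen that tameness is automatic if $\Sigma$ is simplicial. Otherwise choose a nonsimplicial maximal cone $\sigma$. The $\alpha_i$ with $i\notin\sigma$ are linearly independent, and there are fewer than $r$ of them. Choose $a\in A$ outside their real span, and put
$$N=S_\sigma/(x_i:i\in\sigma),\qquad C=\bigoplus_{m\in\mathbb Z}N(ma).$$
The module $C$ is local, and its graded pieces have dimension at most one. So $\mathbf R(C)$ is locally finite and $\Sigma$-exact. But $\widetilde C$ is not coherent. ∎

### 4.3. Proof of Theorem B(2)

For an upward closed set $U\subseteq A$, let $T^U$ be the submodule of $T$ generated by the $T_{a+w}$ with $a\in U$. It is a differential submodule and is preserved by morphisms. In any decomposition of $T$ into graded free modules of rank one, it is the sum of those with socle degree in $U$.

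If $\Lambda$ is order-convex with upward closure $U$, then $U\setminus\Lambda$ is also upward closed. By definition, $T|_\Lambda=T^U/T^{U\setminus\Lambda}$.

By Proposition 2.2(1), both maps in
$$\mathbf L(T)\longleftarrow\mathbf L(T^U)\longrightarrow\mathbf L(T|_\Lambda)$$
are quasi-isomorphisms in all degrees in $\Lambda$. Since $W(\delta)\subseteq\Lambda$, Lemma 4.1(2) and Theorem 4.3(1) give
$$\mathbf L(T)^\sim\cong\big(\mathbf{LR}_\delta\mathbf L(T|_\Lambda)\big)^\sim .$$
The right side depends only on $T|_\Lambda$. The left side determines $T$, by Theorem A(1). ∎

### 4.4. A remark on the diagonal

Theorem 4.3(1) also gives [BE1, Conjecture 7.2] for simplicial fans. That conjecture asks for a finite rank subcomplex, of length at most $d$, of the Brown–Erman resolution of the diagonal that still resolves the diagonal.

Apply the theorem to the local modules $S_\sigma(b)$ and sum over $b\in A$. It follows that
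$$\bigoplus_{\delta\in\Pi(a,J)}\mathcal O(-a-\alpha_J)\boxtimes\mathcal O(a)\,\xi_J$$
resolves the diagonal of $\mathcal X$. For general $\delta$, the condition $\delta\in\Pi(a,J)$ forces $n-|J|\ge r$, so the length is at most $d$. After adding a large multiple of $w$ to $\delta$, every $a$ that occurs is effective. Up to sign, this is then a subcomplex of the resolution in [BE1, Theorem 4.1].

The existence of short resolutions of the diagonal is not new. Resolutions of length $d$ are constructed in [HHL]. Linear ones are constructed in [BS] for Picard rank two, and by Yang [Ya] for all complete simplicial fans.

## 5. Computing over the exterior algebra

### 5.1. Minimal free resolutions

Let $D$ be a finite-dimensional differential module. Its minimal free resolution $F\to D$ ([BE2], [BE1, Theorem B.2]) is built by descending induction on $\theta$-degree, starting from the zero module.

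Suppose $F'\to D$ has been built, with $F'$ minimal, free of finite rank and generated in $\theta$-degrees $>s$, and with cone exact in $\theta$-degrees $>s$. Adjoin free generators to kill a homogeneous basis of the homology of the cone in $\theta$-degree $s$. Each $e_i$ lowers $\theta$-degree. So the new cone is exact in $\theta$-degrees $\ge s$, and the new generators have boundaries in $\mathfrak nF'$.

Thus the $\theta$-degrees of $F$ are bounded above. Any finite part of $F$ is obtained by finitely many steps of finite-dimensional linear algebra.

Let $\mathfrak m=(x_1,\dots,x_n)$ and $Q=H^n_{\mathfrak m}(S)$. The module $Q$ has a basis of Laurent monomials $y^q$ with all $q_i<0$.

**Lemma 5.1.** *There is an isomorphism $\mathbf L(F)\cong Q\otimes_S\mathbf L(D)[-n]$ in $D(S)$. Hence*
$$(\operatorname{soc}F)_{(b;i)}\cong H_{i+n}(Q\otimes_S\mathbf L(D))_b .$$

*Proof.* The $\theta$-degrees of $H(\mathbf L(F))=\operatorname{soc}F$ are bounded above, so this module is $\mathfrak m$-torsion. If $\mathcal K_{\mathfrak m}$ is the extended Čech complex on the variables, then $\mathcal K_{\mathfrak m}\otimes\mathbf L(F)\to\mathbf L(F)$ is therefore a quasi-isomorphism.

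The map $\mathcal K_{\mathfrak m}\to Q[-n]$ is a quasi-isomorphism of bounded complexes. It remains one after tensoring with the complex of free modules $\mathbf L(F)$. So $\mathbf L(F)\cong Q\otimes\mathbf L(F)[-n]$.

Finally, let $D'$ be the cone of $F\to D$, which is exact. Filter $Q$ by the annihilators of the powers of $\mathfrak m$. This gives an exhaustive increasing filtration of $Q\otimes_S\mathbf L(D')$ whose quotients are sums of twists of $D'$. So $Q\otimes_S\mathbf L(D')$ is exact. ∎

### 5.2. Proof of Theorem C(1)

Here $X$ is projective and simplicial, so its ample cone is open in $A_{\mathbb R}$. We use two standard facts, valid over any field.

* **Vanishing** (Demazure and Batyrev–Borisov; see [CLS, §§9.2–9.3]). If $\Delta$ is an ample torus-invariant $\mathbb Q$-divisor, then $H^j(X,\mathcal O(\lfloor\Delta\rfloor))=0$ for $j>0$, and $H^j(X,\mathcal O(-\lceil\Delta\rceil))=0$ for $j<d$.
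* **Serre duality** [CLS, §9.2]. There are isomorphisms $H^d(X,\mathcal O(a))^*\cong S_{-a-w}$ compatible with multiplication by the variables. That is, $H^d_*(\mathcal O)\cong Q$.

Suppose $a\in A$ has image $\eta\pm\sum t_i\alpha_i$ in $A_{\mathbb R}$, with $\eta$ ample and $0\le t_i\le1$. After a small perturbation, we may assume that all $t_i$ lie in $(0,1)\cap\mathbb Q$. Then $a$ is the class of $\lceil\Delta\rceil$ for the plus sign, or of $\lfloor\Delta\rfloor$ for the minus sign, where $\Delta$ is an ample invariant $\mathbb Q$-divisor.

We first check the sufficient condition on $\delta$. Write $a\in W(\delta)$ as $\delta+\sum t_i\alpha_i$ with $0\le t_i\le1$. Then
$$a-c=(\delta+w-c)-\sum(1-t_i)\alpha_i .$$
If $\delta+w-c$ is ample, then $\mathcal O(a-c)$ has no higher cohomology. Since $S=H^0_*(\mathcal O)$, we get $H^*_B(S(-c))_a=0$. The free resolution of $M$ then gives $H^*_B(M)_a=0$.

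Now put $N=\mathbf{LR}_\delta(M)$. It is a bounded complex of finite sums of modules $S(-c)$, where $c=a+\alpha_J\in W(\delta)$. By hypothesis, $M\to\check C(\mathcal F)$ is a quasi-isomorphism in all degrees in $W(\delta)$. Lemma 4.1(2) and Theorem 4.3(1) give $\widetilde N\cong\mathcal F$.

Projection to top cohomology is a morphism $\check C(\mathcal O)\to Q[-d]$ in $D(S)$. Tensoring with $N$ and using Lemma 5.1, we obtain
$$\check C(\mathcal F)\cong\check C(\mathcal O)\otimes_SN\longrightarrow Q\otimes_SN[-d]\cong\mathbf L(F)[r].$$
This is a quasi-isomorphism in degree $b$ provided that $H^j(\mathcal O(b-c))=0$ for all $j<d$ and $c\in W(\delta)$. We have $c-b=(\delta-b)+\sum t_i\alpha_i$ with $0\le t_i\le1$. So the required vanishing holds whenever $\delta-b$ is ample.

By Proposition 2.2, this morphism comes from a morphism $\mathbf T(\mathcal F)\to F[r]$ of minimal free modules, which is bijective on socles in all those degrees $b$. This gives the formula for cohomology. The induced map $\mathbf T(\mathcal F)|_\Lambda\to F[r]|_\Lambda$ is bijective on socles, so it is an isomorphism by Lemma 2.1. ∎

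### 5.3. Proof of Theorem C(2)

Now $X$ is projective but need not be simplicial. Fix the following data:

* an ample Cartier class $\ell$;
* the interior $\Omega^\circ$ of a full-dimensional polytope in $A_{\mathbb R}$, with $0\in\Omega^\circ$;
* open half-spaces $V_0,\dots,V_r$ whose union is $A_{\mathbb R}\setminus\{0\}$.

For an integer $m\ge0$, put
$$\delta=b+m\ell,\qquad\Omega_\nu=\delta+\Big(\Omega^\circ\cap\bigcap_{j\in\nu}V_j\Big)\quad\text{for }\nu\subseteq\{0,\dots,r\}.$$

Choose $m$ so that $H^*_B(M)_a=0$ for all $a\in W(\Omega_\emptyset)$. It suffices that $\mathcal O_X(a-c)$ have no higher cohomology for these $a$ and for the summands $S(-c)$ in a finite free resolution of $M$. This holds for $m\gg0$ by Serre vanishing. For a given $m$, it can be checked by the combinatorial formula for the cohomology of toric divisors [CLS, §9.1].

Define the finite-dimensional differential module
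$$D=\operatorname{Tot}\Big(\cdots\to\bigoplus_{|\nu|=2}\mathbf R_{\Omega_\nu}(M)\to\bigoplus_{|\nu|=1}\mathbf R_{\Omega_\nu}(M)\to\mathbf R_{\Omega_\emptyset}(M)\Big).\tag{5.1}$$
The maps are alternating sums of inclusions, and the last term is in position zero. After twisting $M$ and translating, we may assume $b=0$.

**Step 1: reduction to a complex independent of $M$.** Put
$$P_\nu=\bigoplus_{\Pi(a,J)\cap\Omega_\nu\neq\emptyset}Q_{-a-\alpha_J}\otimes_kS(a)\,\xi_J,\qquad\partial=\sum_i(x_i-y_i)e_i .$$
Here $y_i$ acts on $Q$. The displayed summand is regarded as a finite sum of copies of $S(a)$ in homological degree $|J|$.

Let $P$ be the totalization of the $P_\nu$, formed as in (5.1). By construction, $(Q\otimes_S\mathbf L(D))_0=(P\otimes_SM)_0$. All twists $a$ in $P$ lie in $W(\Omega_\emptyset)$. So this complex is quasi-isomorphic to
$$(P\otimes_S\check C(\mathcal F))_0=R\Gamma(\mathcal X,\widetilde P\otimes\mathcal F).$$
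By Lemma 5.1, it suffices to prove that $\widetilde P\simeq\mathcal O[n]$.

**Step 2: a cubical description.** Let $\pi:\mathbb R^n\to A_{\mathbb R}$ send $v$ to $\sum v_i\alpha_i$. Decompose $\mathbb R^n$ into the relatively open cubes
$$\kappa(u,J)=\prod_{i\in J}\{u_i\}\times\prod_{i\notin J}(u_i-1,u_i),\qquad u\in\mathbb Z^n .$$
If $a=\sum u_i\alpha_i$, then $\pi$ maps the closure of $\kappa(u,J)$ onto $\Pi(a,J)$.

Let $1_J$ be the indicator vector of $J$. The monomial $y^{-u-1_J}$ is a basis element of $Q$ exactly when $\kappa(u,J)\subseteq\mathbb R^n_{\ge0}$. Since $\Omega_\nu$ is open, the free generators $y^{-u-1_J}\xi_J$ of $P_\nu$ correspond to the cubes in $\mathbb R^n_{\ge0}$ that meet $\pi^{-1}\Omega_\nu$. Giving this generator degree $-u$ makes $P$ a $\mathbb Z^n$-graded complex.

Fix a cone $\sigma$ and $\mu\in\mathbb Z^n$. The degree $\mu$ part of $P_\nu\otimes S_\sigma$ has one basis element for each such cube with $\mu_i+u_i\ge0$ for all $i\in\sigma$. These are the cubes that meet $\pi^{-1}\Omega_\nu$ and lie in
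$$Y=\{v\in\mathbb R^n_{\ge0}:v_i>-\mu_i-1\text{ for all }i\in\sigma\}.$$
The operator $x_ie_i$ replaces the factor $\{u_i\}$ by $(u_i,u_i+1)$, and $y_ie_i$ replaces it by $(u_i-1,u_i)$. So, for suitable orientations, the differential is the cubical coboundary in $Y$. Cubes of dimension $p$ lie in homological degree $n-p$.

**Step 3: comparison with compactly supported cohomology.** Subdivide the cubes by the preimages of the finitely many hyperplanes bounding $\delta+\Omega^\circ$ and the $\delta+V_j$. For a locally closed finite union $U$ of the resulting cells, let $C^*_c(U)$ be the cellular cochain complex spanned by the cells in $U$. It computes $H^*_c(U;k)$.

The transpose of subdivision gives chain maps
$$C_c^{n-\bullet}(Y\cap\pi^{-1}\Omega_\nu)\longrightarrow(P_\nu\otimes S_\sigma)_\mu ,$$
compatible with the inclusions among the $\Omega_\nu$. Explicitly, a cell maps to the cube containing it, with the orientation sign, if their dimensions agree. Otherwise it maps to zero.

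Filter both sides by the dimension of the containing cube. For a cube $\kappa$ that occurs, the graded piece is the map from $C^*_c(\kappa\cap\pi^{-1}\Omega_\nu)$ to $k$ given by the orientation in degree $\dim\kappa$. This is a quasi-isomorphism, because $\kappa\cap\pi^{-1}\Omega_\nu$ is a nonempty convex open subset of $\kappa$. So the displayed maps are quasi-isomorphisms.

Put $\Delta=\mathbb R^n_{\ge0}\cap\pi^{-1}(\delta)$. This is a compact polytope, since all $\theta(\alpha_i)>0$. The sets $\Omega_{\{j\}}$ cover $\Omega_\emptyset\setminus\{\delta\}$. Checking one cell at a time shows that
$$\cdots\to\bigoplus_{|\nu|=1}C^*_c(Y\cap\pi^{-1}\Omega_\nu)\to C_c^*(Y\cap\pi^{-1}\Omega_\emptyset)\to C^*_c(Y\cap\Delta)\to0$$
is exact. Therefore
$$H_{n-p}(P\otimes S_\sigma)_\mu\cong H^p_c(Y\cap\Delta;k).\tag{5.2}$$

**Step 4: evaluation.** An ample Cartier class on a complete toric variety is basepoint free. Since $\delta=m\ell$, there is a point $v^\sigma\in\Delta$ with $v^\sigma_i=0$ for all $i\in\sigma$.

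Suppose $\mu_i<0$ for some $i\in\sigma$. Then $\Delta\setminus Y$ is the union of the closed convex sets
$$\{v\in\Delta:v_i\le-\mu_i-1\},\qquad i\in\sigma,\ \mu_i<0 .$$
Each contains $v^\sigma$, so their union is contractible. Hence $H_c^*(Y\cap\Delta)=H^*(\Delta,\Delta\setminus Y)=0$.

Suppose instead that $\mu_i\ge0$ for all $i\in\sigma$. Then $Y=\mathbb R^n_{\ge0}$, so (5.2) is $k$ for $p=0$ and zero otherwise. Moreover, multiplication by $x^\mu$ identifies the $\mathbb Z^n$-degree zero part of $P$ with $(P\otimes S_\sigma)_\mu$.

Choose a cycle generating the homology of the $\mathbb Z^n$-degree zero part of $P$. It defines a map $S[n]\to P$. By the two cases above, this map becomes a quasi-isomorphism after tensoring with each $S_\sigma$. Thus $\widetilde P\simeq\mathcal O[n]$, as required. ∎
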